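\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{din}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fk}{\mathfrak k}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\Ln}{\mathsf L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\dist}{dist}

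\begin{document}
\title{A non-vanishing criterion for Arthur packets\\ of real symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M{\oe}glin and Renard obtain the Arthur packets of $\Sp(2n,\R)$ and $\SO(p,q)$ from unipotent packets by cohomological induction in the weakly fair range. Some of the induced modules vanish. We determine exactly which ones, for every parameter and every unipotent part. The answer is a system of explicit linear inequalities, with one disjunction for each sign twist in the construction of the unipotent part by theta lifts. In particular it decides the non-vanishing of the weakly fair modules $A_\q(\lambda)$ of these groups. For $\U(p,q)$ it gives a closed form of Huang's criterion.
\end{abstract}

\tableofcontents

\section{Introduction}
An Arthur packet is defined by character identities \cite{Art}, and one would like a list of its members. For real classical groups, M{\oe}glin and Renard \cite{MR1,MR2,MR3,MR4} produce such a list in two steps:
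\begin{itemize}
\item irreducible parabolic induction reduces the problem to parameters of good parity;
\item a packet of good parity is cohomologically induced, in the weakly fair range, from unipotent packets of smaller groups.
\end{itemize}
The modules in the second step may be zero, and the construction does not say when.

For $\U(p,q)$ this question has been answered. Trapa \cite{Tra} gave an algorithm on tableaux, which was studied further by Du \cite{Du}. Huang \cite{Hua} turned it into linear constraints, attached to the pairs of segments that become adjacent after an admissible rearrangement. His criterion matches the $p$-adic one in \cite{Ato}, and Deng, Huang, Xu and Zhao \cite{DHXZ} have since established the underlying correspondence of packets.

The tableau method uses that the induced modules of $\U(p,q)$ are irreducible or zero. For symplectic and orthogonal groups they may be reducible, and the inducing representation is usually infinite-dimensional. Particular families have been treated, for example in \cite{Kob}. We know of no general criterion, even for modules induced from characters.

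Theorem \ref{main} gives one for $\Sp(2n,\R)$ and $\SO(p,q)$, with an arbitrary special unipotent representation of good parity as the unipotent part. That representation enters through its construction by theta lifts, due to Barbasch, Ma, Sun and Zhu \cite{BMSZ}; see also \cite{Moe}. The unitary case is a corollary, and no rearrangements are needed to state it. We do not decompose the non-zero modules, so we do not settle the multiplicity one problem for these packets. We also do not treat $\Sp(p,q)$ and $\SO^*(2n)$, which lie outside M{\oe}glin--Renard's construction.

The proof works with $K$-characters, on which cohomological induction generates a Clifford algebra. Several ingredients have precedents. Inserting a segment twice imitates the decomposition of representations induced from Speh representations on the $p$-adic side; see \cite{BoS}. The passage from fermions to lattice paths is familiar from the six-vertex model; see \cite{BrS}. Euler characteristics of theta lifts appear in \cite{APS}, and we filter theta lifts as in \cite{LM,BMSZ}. The last step adapts the Lipschitz extension argument of \cite{McS}.

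Section \ref{sec:result} states the criterion, and Section \ref{sec:compare} compares it with the unitary case. Sections \ref{sec:cliff}--\ref{sec:proof} contain the proof.

\section{Notations and results}\label{sec:result}
\subsection{Segments and induced modules}
Fix a parity $\varpi\in\{0,1\}$. For $\varpi=1$ our groups are $\Sp(2n,\R)$ and $\Or(p,q)$ with $p+q$ even. For $\varpi=0$ they are $\Or(p,q)$ with $p+q$ odd and, in an auxiliary role, the metaplectic groups with their genuine representations. We call the metaplectic groups symplectic too. Congruences are modulo $2$.

A \textbf{segment} is a set $\mu=[A,B]=\{A,A-1,\dots,B\}$ with $A\ge B$ and $2A+1\equiv\varpi$. Its length is $|\mu|=A-B+1$ and its \textbf{centre} is $t(\mu)=A+B$. Let $\mu\vee\mu'$ be the smallest segment containing $\mu$ and $\mu'=[A',B']$, and put
\[\dist(\mu,\mu')=|A-A'|+|B-B'|=2|\mu\vee\mu'|-|\mu|-|\mu'|.\]
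For $m\ge1$ let $\omega_m$ be the segment of length $m$ and centre $0$ or $1$. The centre is $0$ exactly when $m\equiv\varpi$. Put $\omega_0=\varnothing$.

Let $G$ be $\Sp(2n,\R)$ or $\Or(p,q)$. Let $\q=\mathfrak l\oplus\fu$ be a $\theta$-stable parabolic subalgebra with Levi subgroup
\[L=\U(p_1,q_1)\times\dots\times\U(p_r,q_r)\times G',\]
the first factor being outermost. Fix segments $\nu_i$ of lengths $m_i=p_i+q_i$ and centres
\begin{equation}\label{fair}
t_1\ge\dots\ge t_r\ge0,
\end{equation}
and put $d_i=p_i-q_i$. For a representation $\pi_u$ of $G'$ define
\[\pi(\underline d,\pi_u)=\mathcal L_S(\lambda\boxtimes\pi_u),\qquad
\lambda=e^{-\rho(\fu)}\prod_i{\det}_i^{t_i/2},\qquad S=\dim(\fu\cap\fk),\]
in the notation of \cite{KV}. The $i$th factor contributes $\nu_i$ to the infinitesimal character, and \eqref{fair} places us in the weakly fair range. We allow any $d_i\equiv m_i$, and let the module be zero if some $|d_i|>m_i$.

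Let $\psi=\bigoplus_i\operatorname{Ind}_{W_\C}^{W_\R}(z/\bar z)^{t_i/2}\boxtimes\mathcal S_{m_i}\oplus\psi_u$ be an A-parameter of good parity, with $t_i>0$ and $\psi_u$ unipotent. By \cite{MR1,MR2}, its packet consists of the constituents of the $\pi(\underline d,\pi_u)$. Here $\pi_u$ runs through the unipotent packet of $G'$ determined by $\psi_u$, whose members are special unipotent of good parity.

M{\oe}glin and Renard use $\SO(p,q)$, which makes no difference for us. An irreducible representation of $\Or(p',q')$ restricts to $\SO(p',q')$ with one constituent or two conjugate ones, and conjugate induced modules vanish together.

Special unipotent representations of good parity are weakly unipotent (\cite[Proposition 5.10]{BV}; see also \cite{MR2}). So the vanishing theorem of \cite[Chapter XII]{KV} applies:
\begin{equation}\label{vanish}
\text{under \eqref{fair},}\quad \mathcal L_j(\lambda\boxtimes\pi_u)=0\quad\text{for } j\ne S.
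\end{equation}

\subsection{The unipotent part}
For the dual pair $(\Sp(2N,\R),\Or(p,q))$ let $\mathcal Y$ be the Fock model, normalized so that
\[\mathcal Y={\det}^{(p-q)/2}\otimes S(\C^N\otimes\C^p)\otimes S((\C^N)^*\otimes\C^q)\]
under $\U(N)\times\Or(p)\times\Or(q)$. The full theta lift, in either direction, is $\Theta(\pi')=(\mathcal Y\otimes\pi'^\vee)_{\g',K'}$.

\begin{din}
A \textbf{tower} consists of the following data.
\begin{itemize}
\item Integers $b_1\le\dots\le b_s$, all $\equiv\varpi$, with $b_1\ge-1$ and $b_j\ge0$ for $j\ge2$.
\item Groups $G_0,\dots,G_s$, with $G_0$ symplectic of rank $0$. For $j$ odd, $G_j$ is orthogonal and its standard representation has $b_j+1$ more dimensions than that of $G_{j-1}$. For $j$ even, $G_j$ is symplectic and has $b_j-1$ more.
\item For $j$ odd, $\delta_j^+,\delta_j^-\in\{0,1\}$. If $G_j=\Or(p,q)$, put $c_j=p-q$, and let $\chi_j$ be the character restricting to $\det^{\delta_j^+}\boxtimes\det^{\delta_j^-}$ on $\Or(p)\times\Or(q)$.
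\end{itemize}
Let $\pi_0$ be the one-dimensional (genuine) representation. Put $\pi_j=\Theta(\pi_{j-1})\otimes\chi_j$ for $j$ odd, and $\pi_j=\Theta(\pi_{j-1})$ for $j$ even.
\end{din}

The infinitesimal character of $\pi_j$ is the one attached to the nilpotent orbit $\check{\mathcal O}_j$ with rows $b_j,\dots,b_1$. If $\varpi=1$ there is one more row of length $1$, which cancels $b_1$ when $b_1=-1$.

\begin{thm}[\cite{BMSZ}]
Every special unipotent representation of $G'$ of good parity is $\pi_s$ for some tower with $G_s=G'$.
\end{thm}
In \cite{BMSZ} the representations are defined by smooth lifts. It is shown there that the associated cycle of the algebraic lift is bounded by the geometric theta lift, and that the smooth lift, a quotient of it, attains this bound. Every composition factor with this infinitesimal character contributes to the cycle, so the two lifts agree. Other conventions for $\mathcal Y$ or for the contragredient only change the twists and the signs of the $c_j$.

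\subsection{The criterion}
For a segment $\zeta$ and indices $h$ and $i<j\le r+1$, define isometries of $\Z$ by
\[F_h^\zeta(y)=\begin{cases}y+2d_h,&\nu_h\subseteq\zeta,\\-y,&\nu_h\not\subseteq\zeta,\end{cases}
\qquad F_{ij}^\zeta=F_{i+1}^\zeta\circ\dots\circ F_{j-1}^\zeta .\]
For $m\ge1$ let $y_i(m)$ be the solution $y$ of $d_i+F_{i,r+1}^{\nu_i\vee\omega_m}(y)=0$. It is linear in $\underline d$. Put $\gamma^\pm(0)=0$ and
\[\gamma^+(m)=\min_i\{m,\ y_i(m)+\dist(\nu_i,\omega_m)\},\qquad
\gamma^-(m)=\max_i\{-m,\ y_i(m)-\dist(\nu_i,\omega_m)\}.\]
For $j$ odd let $J_j=\{m\ge0\mid b_j\le m\le b_{j+1}\}$, where $b_{s+1}=\infty$.

\begin{thm}\label{main}
Let $\pi_u=\pi_s$ be a special unipotent representation of $G'$, given by a tower. Then $\pi(\underline d,\pi_u)\ne0$ if and only if the following conditions hold.
\begin{itemize}
\item[\rm B.] For all $i$, \ $|d_i|\le m_i$.
\item[\rm C.] For all $i<j\le r$, \ $\bigl|d_i+F_{ij}^{\nu_i\vee\nu_j}(d_j)\bigr|\le\dist(\nu_i,\nu_j)$.
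\item[\rm D.] For all odd $j\le s$ and all $m\in J_j$ with $m\equiv\varpi$, \ $\gamma^-(m)\le c_j+1$ and $\gamma^+(m)\ge c_j-1$.
\item[\rm E.] For all odd $j<s$: if $\delta_j^+=1$, then $\gamma^+(m)\ge c_j$ for some $m\in J_j$; if $\delta_j^-=1$, then $\gamma^-(m)\le c_j$ for some $m\in J_j$.
\end{itemize}
\end{thm}
Only finitely many conditions matter. Indeed, once $\omega_m$ contains all the $\nu_i$, the function $\gamma^+$ increases and $\gamma^-$ decreases.

The trivial representation of $\Sp(2n',\R)$ comes from the tower with $(b_1,b_2)=(-1,2n'+1)$. That of $\Or(p',q')$ comes from the tower with $s=1$. So we obtain the following.

\begin{cor}\label{cor:Aq}
If $\pi_u$ is trivial, the module $A_\q(\lambda)=\pi(\underline d,\pi_u)$ is non-zero if and only if {\rm B} and {\rm C} hold and
\[|y_i(m)-c|\le\dist(\nu_i,\omega_m)+1\]
for all $i$ and all $m\ge1$ with $m\equiv\varpi$ in the following range. For $G'=\Sp(2n',\R)$, take $c=0$ and $m\le2n'+1$. For $G'=\Or(p',q')$, take $c=p'-q'$ and $m\ge p'+q'-1$.
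\end{cor}

\subsection{Framework of proof}
A \textbf{path} is a finite or infinite sequence $\gamma(0)=0,\gamma(1),\dots$ with steps $\pm1$. In Section \ref{sec:cliff} we decompose $K$-characters into components indexed by paths, and show that each factor $\U(p_i,q_i)$ folds a path. Section \ref{sec:theta} shows that theta lifts respect this structure. Section \ref{sec:unip} finds the paths occurring in $\pi_u$. In Section \ref{sec:proof} we expand $\pi(\underline d,\pi_u)$ as a sum over sequences of paths. There is no cancellation, because every term is again a weakly fair module. Eliminating the paths gives the inequalities.

\section{Comparison with the unitary case}\label{sec:compare}
\begin{cor}\label{cor:U}
Let $A_\q(\lambda)$ be the module of $\U(p,q)$ with Levi subgroup $\prod\U(p_i,q_i)$ and segments $\nu_i$ of weakly decreasing centres. It is non-zero if and only if {\rm B} and {\rm C} hold.
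\end{cor}
\begin{proof}
Translate all the segments by a common amount so that they consist of positive integers. This affects neither the vanishing nor the conditions. Induction from $\U(p,q)$ to $\Sp(2p+2q,\R)$ is then in the good range, so it kills no non-zero module \cite[Theorem 8.2]{KV}. Now use induction in stages and Theorem \ref{main} with $s=0$.
\end{proof}

For $j=i+1$, condition C reads $|d_i+d_{i+1}|\le\dist(\nu_i,\nu_{i+1})$. Given B, this is Huang's condition $\min\{p_i,q_{i+1}\}+\min\{q_i,p_{i+1}\}\ge\#(\nu_i\cap\nu_{i+1})$. For the other pairs, the maps $F_{ij}^\zeta$ replace his admissible permutations and transition maps.

The next example shows that E cannot be omitted.
\begin{eg}
Let $n'\ge2l\ge2$, and let $\pi_u$ be the lift of $\det^\delta$ from $\Or(2l,0)$ to $\Sp(2n',\R)$. Then $J_1=\{2l-1,\dots,2n'-2l+1\}$ and $c_1=2l$. Take $r=1$, $\nu_1=[A,l]$ with $A\ge n'-l$, and $d_1=m_1$. On $J_1$ we find $\gamma^+(m)=2l-1-t(\omega_m)$. So B, C and D hold, and the induced module is non-zero for $\delta=0$. It is zero for $\delta=1$.
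\end{eg}

\section{Cohomological induction on $K$-characters}\label{sec:cliff}
We write $k$ for an element of $\U(N)$ and $(X,Y)$ for one of $\Or(p)\times\Or(q)$. Direct sums of matrices are written additively, and tensor products multiplicatively. Put $\Omega[E-E']=\det(1-E')/\det(1-E)$. Expressions in an auxiliary variable $x$ are expanded at $x=0$, and $\CT$ is the constant term. Haar measures have mass one.

\subsection{The operators}
A \textbf{$K$-character} is a linear functional on the complex span of the (genuine) irreducible characters of $K$. An admissible module $\pi$ gives the functional $\operatorname{ch}\varrho\mapsto\dim(\varrho\otimes\pi)^K$, also denoted by $\pi$.

Consider a Levi subgroup $\U(p,q)\times G'$ and a segment $\nu$ of length $p+q$. Put $d=p-q$ and $J(E)=(\det E)^{-1/2}\Omega[-E]$. For a $K'$-character $\pi$ define
\begin{equation}\label{blattner}
(\Ln(\nu,d)\pi)(f)=\pi\Bigl(\int_{\U(p)\times\U(q)}f\cdot{\det}^{t(\nu)/2}\,\frac{J(\fu\cap\fk)}{J(\fu\cap\p)}\Bigr),
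\end{equation}
where the denominator is expanded as the character of $S(\fu\cap\p)$. In the orthogonal case we omit the quadratic characters of $K'$ contributed by the determinants. By Blattner's formula \cite[Theorem 5.64]{KV} and \eqref{vanish}, the $K$-character of $\pi(\underline d,\pi_u)$ is
\begin{equation}\label{product}
\Ln(\nu_1,d_1)\cdots\Ln(\nu_r,d_r)\,\pi_u,
\end{equation}
up to twisting by a character of $G$. Such a twist plays no role below.

Put $\xi_a^\pm=\Ln([a,a],\pm1)$. Explicitly, $(\xi_a^+\pi)(f)$ is the value of $\pi$ on
\begin{equation}\label{xi}
\begin{aligned}
&\CT\ x^{a+1}\det k\ \Omega[xk-xk^{-1}+x^2]\ f(k+x)&&\text{(symplectic case)},\\
&\CT\ x^{a+(q-p)/2}\ \Omega[xY-xX]\ f(X+x+x^{-1},Y)&&\text{(orthogonal case)}.
\end{aligned}
\end{equation}
The \textbf{mirror symmetry} $k\mapsto k^{-1}$, respectively $X\leftrightarrow Y$, exchanges $\xi_a^+$ and $\xi_a^-$.

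Fix a large integer $M$. For an orthogonal matrix $T$ put $w(T)=\det\bigl((1+T)/2\bigr)^{2M}$. It vanishes if $\det T=-1$. A \textbf{test family} is a family $f=(f_N)$, respectively $f=(f_{p,q})$, of virtual characters with complex coefficients such that, for all orthogonal $T$,
\[f(k+T)=w(T)f(k),\qquad\text{respectively}\qquad f(X+T,Y+T)=w(T)f(X,Y).\]
It suffices to check this for $T=\pm1$ and for plane rotations $T=x+x^{-1}$. An example is
\[f^+(k)=\det\Bigl(\frac{1+k}2\Bigr)^{2M}(\det k)^{-M+(1-\varpi)/2},\qquad
f^+(X,Y)=\det\Bigl(\frac{1+X}2\Bigr)^M\det\Bigl(\frac{1+Y}2\Bigr)^M.\]
Each member of $f^+$ is a positive multiple of a true character, and contains any given $K$-type once $M$ is large. Hence:
\begin{equation}\label{positive}
\text{a module $\pi$ has }\pi(f^+)\ge0,\text{ and }\pi(f^+)>0\text{ for large $M$ if }\pi\ne0.
\end{equation}

Take the direct sum, over all symplectic groups, of the spaces of $K$-characters. Let $\M_\Sp$ be its quotient by the elements which vanish on all test families. Define $\M_\Or$ likewise, and write $\M$ for either space. Mirror symmetry acts on both. The space $\M_\Or$ is graded by $c=p-q$, and twisting by $\det X$ or $\det Y$ acts on it and commutes with \eqref{xi}.

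\subsection{The Clifford algebra}
For $g=\sum g_ax^a$ put $\xi^\pm(g)=\sum g_a\xi_a^\pm$.

\begin{lem}
The $\xi^\pm(g)$ act on $\M$. Operators of equal sign anticommute, and
\[\xi^+(g)\xi^-(g')+\xi^-(g')\xi^+(g)=Z(g,g'):=\CT\ \frac{x\,w(x+x^{-1})}{1-x^2}\,g\,g'.\]
\end{lem}
\begin{proof}
Adding $T$ multiplies the factor in front of $f$ in \eqref{xi} by $\det T$ or by $1$. So \eqref{xi} preserves test families.

Write $\xi_a^\varepsilon\xi_{a'}^{\varepsilon'}$ with variables $x,y$. The integrand consists of $f$ with both variables inserted, the two factors from \eqref{xi} evaluated on the smallest group, and the cross term
\[\Bigl(\frac{y-x}{1-xy}\Bigr)^{\varepsilon\varepsilon'}\ \text{(symplectic)},\qquad
\Bigl(\frac{(y-x)(1-xy)}{xy}\Bigr)^{\varepsilon\varepsilon'}\ \text{(orthogonal)}.\]
Only the cross term depends on the order of the operators, and it is antisymmetric. This settles the case $\varepsilon=\varepsilon'$.

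If $\varepsilon\ne\varepsilon'$, the two orders expand $1/(y-x)$ in opposite regions. Their sum replaces it by $\sum_{j\in\Z}x^jy^{-j-1}$, which sets $y=x$ and gives a factor $x^{-1}$. What remains is $x^{a+a'+1}/(1-x^2)$ times $f$ with $T=x+x^{-1}$ added.
\end{proof}

Let $V_\mu$ be the span of the $x^a$ with $a\in\mu$. For $|\mu|=|\mu'|$ put $\tau(\mu,\mu')=\det Z(x^a,x^{a'})$, where $a$ increases through $\mu$ and $a'$ decreases through $\mu'$. Each argument below involves finitely many segments, and we take $M$ large relative to them.

\begin{lem}\label{minors}
We have $\tau(\mu,\mu')>0$. The same holds for the form $Z((1-x)g,g')$.
\end{lem}
\begin{proof}
The number $16^MZ(x^a,x^{a'})$ is the coefficient of $x^{2M-1-a-a'}$ in $(1+x)^{4M-1}/(1-x)$. By Jacobi--Trudi, $\tau$ is a positive multiple of a supersymmetric Schur function, evaluated at one even and $4M-1$ odd variables equal to $1$. Its shape is a rectangle of width $2M-1-B-A'$, which lies between $0$ and $4M-1$. So it is positive. For the second form, drop the even variable.
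\end{proof}

Thus $Z$ is non-degenerate on $V_\mu$. The $\xi^\pm(V_\mu)$ define an action on $\M$ of a Clifford algebra $C(\mu)$, a matrix algebra with simple module $\bigwedge V_\mu$.

A \textbf{flag} is a chain $\varnothing=\mu(0)\subset\mu(1)\subset\dots\subset\mu(l)$ of segments with $|\mu(m)|=m$. Choose complex orthonormal vectors $u_1,\dots,u_l$ such that $u_1,\dots,u_m$ span $V_{\mu(m)}$. The element
\[\mathsf h_{\mu(m)}=\sum_{j\le m}\bigl(2\xi^+(u_j)\xi^-(u_j)-1\bigr)\]
depends only on $\mu(m)$. Let $\Pi_{\mu,y}$ be the projector onto $\mathsf h_\mu=y$. For a path $\gamma$ of length $l$ put $\Pi_\gamma=\prod_m\Pi_{\mu(m),\gamma(m)}$. These are orthogonal primitive idempotents of $C(\mu(l))$ with sum $1$. The operator $\xi^+(u_m)$ kills a component whose $m$th step goes up, and reverses that step if it goes down. The operator $\xi^-(u_m)$ does the opposite.

If $\gamma(m)=-d$, the \textbf{fold} of $\gamma$ at $(m,d)$ is the path $\gamma^*$ obtained by reversing the first $m$ steps:
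\[\gamma^*(j)=-\gamma(j)\quad(j\le m),\qquad\gamma^*(j)=\gamma(j)+2d\quad(j\ge m).\]

\begin{lem}\label{fold}
Let $\nu=\mu(m)$ and $|d|\le m$.
\begin{enumerate}
\item If $\gamma(m)\ne-d$, then $\Ln(\nu,d)\Pi_\gamma=0$. Otherwise $\Ln(\nu,d)$ maps $\Pi_\gamma\M$ bijectively onto $\Pi_{\gamma^*}\M$.
\item $\Ln(\nu,-d)\Ln(\nu,d)=\tau(\nu,\nu)\,\Pi_{\nu,-d}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix signs $\varepsilon_1,\dots,\varepsilon_m$ with $p$ pluses and $q$ minuses, $p-q=d$. The word $\xi^{\varepsilon_1}_{a_1}\cdots\xi^{\varepsilon_m}_{a_m}$ is given by \eqref{blattner} with two changes. The integral becomes the constant term on the diagonal torus, and $\det^{t(\nu)/2}$ becomes $\prod x_i^{a_i}\prod_{i<j}J(x_i/x_j)^{\varepsilon_i\varepsilon_j}$.

Antisymmetrize over the permutations of $(a_1,\dots,a_m)=(A,\dots,B)$. This replaces $\prod x_i^{a_i}$ by $\det^{t(\nu)/2}\prod_{i<j}(-J(x_i/x_j))$. The denominators cancel, leaving $(-1)^{pq}$ times the Weyl density of $\U(p)\times\U(q)$. So the antisymmetrized word is $(-1)^{pq}p!\,q!\,\Ln(\nu,d)$.

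This word is multilinear and alternating in $x^A,\dots,x^B$. Write $x^A\wedge\dots\wedge x^B=D\,u_1\wedge\dots\wedge u_m$. Operators attached to distinct $u_j$ anticommute, so
\[\Ln(\nu,d)=(-1)^{pq}D\sum_{\sum\varepsilon_j=d}\xi^{\varepsilon_1}(u_1)\cdots\xi^{\varepsilon_m}(u_m)
=(-1)^{pq}D\prod_{j\le m}\bigl(\xi^+(u_j)+\xi^-(u_j)\bigr)\ \Pi_{\nu,-d}.\]
This gives (1). The product over $j$ has square $(-1)^{m(m-1)/2}$, and $D^2=(-1)^{m(m-1)/2}\tau(\nu,\nu)$. This gives (2).
\end{proof}

\begin{lem}\label{relax}
Let $\mu,\mu'$ be flags of length $l$ with $\mu(l)=\mu'(l)$, which never differ at two consecutive indices. Let $\Pi_\gamma$ and $\Pi'_{\gamma'}$ be their projectors, and let $0\ne v\in\Pi_\gamma\M$. Then $\Pi'_{\gamma'}v\ne0$ if and only if $\gamma'(m)=\gamma(m)$ whenever $\mu'(m)=\mu(m)$.
\end{lem}
\begin{proof}
If $\mu(m)\ne\mu'(m)$, then $u_m,u_{m+1}$ and $u'_m,u'_{m+1}$ are orthonormal bases of the same plane. The vectors $u_m,u_m'$ are not proportional, and $Z(u_m,u_m')$ is a non-zero multiple of $\tau(\mu(m),\mu'(m))$. So all four entries of the transition matrix are non-zero. The other basis vectors agree up to sign. Passing to exterior powers, we see that $\Pi'_{\gamma'}\Pi_\gamma\ne0$ exactly under the stated condition. In that case $\Pi_\gamma$ is a left multiple of $\Pi'_{\gamma'}\Pi_\gamma$, because it is a primitive idempotent of a matrix algebra.
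\end{proof}

\section{Theta lifts on $K$-characters}\label{sec:theta}
For virtual characters $g$ of $\U(N)$ and $f$ of $\Or(p)$, define power series
\[I_N(g)(X,Y)=\Omega[-XY]\int_{\U(N)}g\,\Omega[kX+k^{-1}Y]\,dk,\qquad
\Phi_p(f)(k)=\Omega[-S^2k]\int_{\Or(p)}f\,\Omega[kX]\,dX.\]
Their arguments may have any size, and we put $\Phi_p=0$ for $p<0$. They are polynomials. Indeed, by classical invariant theory each integral is a combination of Hilbert series of finitely generated modules over $S(\C^p\otimes\C^q)$, respectively $S(S^2\C^N)$. Such modules have finite equivariant free resolutions.

For $b\ge0$ with $b\equiv\varpi$, define $\theta_b$ in both directions by $(\theta_b\pi)(f)=\pi(\theta_b^*f)$, where
\begin{align*}
(\theta_b^*f)(X,Y)&=I_N\bigl(f_N{\det}^{(p-q)/2}\bigr)(X,Y),\qquad 2N=p+q+b-1,\\
(\theta_b^*f)(k)&=\sum_{p+q=2N+b+1}(\det k)^{(q-p)/2}\,(\Phi_p\otimes\Phi_q)(f_{p,q})(k^{-1},k).
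\end{align*}

\begin{lem}\label{EP}
In a tower, if $b_j\ge0$, the $K$-character of $\Theta(\pi_{j-1})$ is the component of $\theta_{b_j}\pi_{j-1}$ on $G_j$.
\end{lem}
\begin{proof}
In this proof primes refer to $G_{j-1}$, and $n'$ is the dimension of its standard representation. Put $H_i=H_i(\g',K';\mathcal Y\otimes\pi_{j-1}^\vee)$, so that $H_0=\Theta(\pi_{j-1})$. By \cite{Prz} and Wigner's lemma, each $H_i$ has the infinitesimal character attached to $\check{\mathcal O}_j$.

Filter $\mathcal Y$ by degree and $\pi_{j-1}^\vee$ by a good filtration, with $\p$ and $\p'$ in degree two. The graded complex is a Koszul complex. So there is a spectral sequence converging to $H_i$ from
\[\mathcal T_i=\operatorname{Tor}_i^{S(\p')}\bigl(\operatorname{gr}\mathcal Y,\operatorname{gr}\pi_{j-1}^\vee\bigr)^{K'}.\]
Here $\operatorname{gr}\mathcal Y$ is the polynomial ring on pairs $(P,Q)$ of $N\times p$ and $N\times q$ matrices. The symplectic moment map is $(PP^t,QQ^t)$ and the orthogonal one is $P^tQ$.

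By invariant theory $\mathcal T_i$ is finitely generated over $S(\p)$. Hence $H_i$ has finite length, and its associated variety lies in the support of $\mathcal T_i$. For a $K$-type $\varrho$, compute $(\varrho\otimes\mathcal T_i)^K$ with a finite free resolution of $(\varrho\otimes\operatorname{gr}\mathcal Y)^K$ over $S(\p')$. This shows that $\sum(-1)^iH_i$ has the asserted $K$-character.

It remains to prove $H_i=0$ for $i>0$. Then $\mathcal T_i$ is supported on the image in $\p^*$ of the locus where the moment map to $\p'^*$ is not a submersion. If $G_{j-1}=\Or(p,q)$, on that locus $\operatorname{rk}P<p$ and $\operatorname{rk}Q<q$. If $G_{j-1}$ is symplectic, then $\operatorname{rk}P<N$ or $\operatorname{rk}Q<N$. In both cases the image consists of elements of rank at most $n'-2$ in the standard representation of $G_j$.

On the other hand, the annihilator of an irreducible module with our infinitesimal character lies in the maximal ideal. The variety of that ideal is the closure of the Barbasch--Vogan dual of $\check{\mathcal O}_j$ (\cite{BV}, and \cite{BMSZ2} in the metaplectic case). The longest row of $\check{\mathcal O}_j$ is $b_j$. So, by the recipe for the dual, the dual orbit has at most $b_j+1$ Jordan blocks if $G_j$ is orthogonal, and at most $b_j$ otherwise. Its elements therefore have rank at least $n'-1$. By \cite[Theorem 8.4]{Vog}, the associated variety of the module contains elements of at least this rank. So $H_i=0$.
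\end{proof}

Put $C_b=C(\omega_b)$. It is generated by the $\xi_a^\pm$ with $|a|\le(b-1)/2$.

\begin{lem}\label{commute}
The maps $\theta_b$ descend to $C_b$-linear maps between $\M_\Sp$ and $\M_\Or$.
\end{lem}
\begin{proof}
The Borel--Weil--Bott theorem on projective space and on the quadric gives, for virtual characters $h$,
\begin{gather}
\int_{\U(N+1)}h\Bigl(\Omega[k/x]+\frac{(-1)^Nx^{N+1}}{\det k}\Omega[xk^{-1}]\Bigr)=\int_{\U(N)}h(k+x)\,\Omega[-xk^{-1}],\notag\\
\int_{\Or(p+2)}h\bigl((1-x^{-2})\Omega[X/x]+(-x)^p\det X\,(1-x^2)\Omega[xX]\bigr)=\int_{\Or(p)}h(X+x+x^{-1})\,\Omega[-xX].\label{bott}
\end{gather}
In these two formulas $\Omega[k/x]$ and $\Omega[X/x]$ are expanded in $x^{-1}$. For $p=-1,-2$ the left side of \eqref{bott} is zero. Take $h=g\,\Omega[kX+k^{-1}Y]$ in the first formula and $h=f\,\Omega[kX]$ in the second. We get identities of Laurent polynomials:
\begin{align}
&\Omega[-xX]\,I_{N+1}(g)(X+x^{-1},Y)+(-1)^Nx^{N+1}\Omega[-Y/x]\,I_{N+1}(g/{\det})(X,Y+x)\notag\\
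&\hspace{6cm}=I_N\bigl(g(\cdot+x)\,\Omega[-xk^{-1}]\bigr)(X,Y),\label{idU}\\
&\Omega[-xk]\,\Phi_{p+2}(f)(k+x^{-1})+(-x)^p\,\Omega[-k/x]\,\Phi_{p+2}(f\det)(k+x)\notag\\
&\hspace{6cm}=\Phi_p\bigl(f(\cdot+x+x^{-1})\,\Omega[-xX]\bigr)(k).\label{idO}
\end{align}
Directly from the definitions,
\begin{equation}\label{shift}
I_N(g)(X+x,Y)=\Omega[-xY]\,I_N(g\,\Omega[xk])(X,Y),\qquad
\Phi_p(f)(k+x)=\Omega[-xk-x^2]\,\Phi_p(f\,\Omega[xX])(k),
\end{equation}
and similarly for $Y+x$.

\emph{Test families.} Replace $Y$ by $Y+x$ in \eqref{idU}, and $k$ by $k+x$ in \eqref{idO}. The second terms acquire the factor $1-x/x=0$. With \eqref{shift} we obtain
\[I_{N+1}(g)(X+x^{-1},Y+x)=I_N(g(\cdot+x))(X,Y),\qquad
\Phi_{p+2}(f)(k+x+x^{-1})=\Phi_p(f(\cdot+x+x^{-1}))(k).\]
Moreover $\Phi_{p+1}(f)(k+\varepsilon)=\Phi_p(f(\cdot+\varepsilon))(k)$ for $\varepsilon=\pm1$. Indeed, on $\Or(p+1)$ the series $(1-y^2)\Omega[yX]$ generates the characters of the spherical harmonics. Each harmonic space has one $\Or(p)$-fixed line, on which $\varepsilon\in\Or(1)$ acts by $\varepsilon^{\deg}$. These three formulas show that $\theta_b^*$ preserves test families.

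\emph{Linearity.} By mirror symmetry it suffices to treat $\xi_a^+$. Put $c=p-q$.

Let $\pi$ live on $\Or(p,q)$, and put $g=f_{N+1}\det^{c/2+1}$. By \eqref{idU} with $X+x$ for $X$, and \eqref{shift},
\[I_{N+1}(g)(X+x+x^{-1},Y)=\Omega[xX-xY+x^2]\ I_N\bigl(g(\cdot+x)\,\Omega[xk-xk^{-1}]\bigr)(X,Y)+O(x^{N+1-q}).\]
Multiply by $x^{a-c/2}\Omega[xY-xX]$, take the constant term and apply $\pi$. The left side gives $(\theta_b\xi_a^+\pi)(f)$, and the main term gives $(\xi_a^+\theta_b\pi)(f)$. The error has order at least $a+(b+1)/2>0$ in $x$, so it contributes nothing.

Let $\pi$ live on $\Sp(2N,\R)$, with $p+q=2N+b+1$ and $f=f_{p+2,q}$. By \eqref{idO} and \eqref{shift},
\begin{multline*}
(\Phi_{p+2}\otimes\Phi_q)(f)(k^{-1}+x^{-1},k+x)\\
=\Omega[xk^{-1}-xk-x^2]\,(\Phi_p\otimes\Phi_q)\bigl(f(X+x+x^{-1},Y)\,\Omega[xY-xX]\bigr)(k^{-1},k)+O(x^{p-N}).
\end{multline*}
Multiply by $x^{a-c/2}(\det k)^{-c/2}\Omega[xk-xk^{-1}+x^2]$ and conclude in the same way. The error again has order at least $a+(b+1)/2$.
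\end{proof}

\section{The paths of a unipotent representation}\label{sec:unip}
In this section all paths refer to the flag $(\omega_m)$, and $b\ge0$, $b\equiv\varpi$. We put $n=(b-1)/2$, so that
\[\omega_b=[n,-n],\qquad\omega_{b+1}=[n+1,-n],\qquad\omega_{b+2}=[n+1,-n-1].\]
For paths $\gamma,\gamma'$ of length $b$, let $E_{\gamma\gamma'}\in C_b$ be the product of those $\xi^\pm(u_m)$ which turn $\gamma'$ into $\gamma$. It maps $\Pi_{\gamma'}\M$ bijectively onto $\Pi_\gamma\M$, and it commutes with the projectors $\xi^+(u_m)\xi^-(u_m)$ for $m>b$. Let $\uparrow$ and $\downarrow$ be the paths $m\mapsto m$ and $m\mapsto-m$.

\subsection{Symplectic groups}
Let $\one\in\M_\Sp$ be the class of $\pi_0$.

\begin{lem}\label{sp}
The module $C_b\one$ is simple, and $\Pi_\gamma\one\ne0$ for every path $\gamma$ of length $b$. In particular $\Pi_\gamma\one$ spans $\Pi_\gamma C_b\one$.
\end{lem}
\begin{proof}
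By \eqref{xi}, $(\xi^+_{-a}\one+\xi_a^-\one)(f)$ is the sum of the odd-degree coefficients of $x^{-a}f_1(x)$. For a test family, $f_1(1)=f_0$ and $f_1(-1)=0$, so this sum is $f_0/2$. Thus, with $\check g(x)=g(x^{-1})$,
\begin{equation}\label{vac}
\xi^-(g)\one=\tfrac12g(1)\one-\xi^+(\check g)\one.
\end{equation}
So $C_b\one$ is spanned by the $2^b$ monomials in $\xi^+(u_1),\dots,\xi^+(u_b)$ applied to $\one$. It is non-zero, hence simple, and these vectors form a basis. In particular $\Xi_b\one\ne0$, where $\Xi_b=\xi^+(u_1)\cdots\xi^+(u_b)$. With mirror symmetry this proves the lemma for $b\le1$.

Assume it for $b$. Then $\Pi_\gamma\one$ is a non-zero multiple of $E_{\gamma\uparrow}\Xi_b\one$. So the pairs of further steps giving a non-zero component are the same for all $\gamma$, and may be found on $\Xi_b\one$.

The pair (down, down) occurs because $\Xi_{b+2}\one\ne0$. The pair (up, down) occurs if $\Xi_{b+2}\xi^-(u_{b+1})\one\ne0$. By \eqref{vac} this vector is $\frac12u_{b+1}(1)\,\Xi_{b+2}\one$. If $u_{b+1}(1)=0$, then $u_{b+1}=(1-x)g$ with $g\in V_{\omega_b}$. Since $u_{b+1}\perp V_{\omega_b}$, this contradicts Lemma \ref{minors}. Mirror symmetry gives the other two pairs.
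\end{proof}

\subsection{Orthogonal groups}
For $\delta\in\{0,1\}$ let $e_b^{+,\delta}$ and $e_b^{-,\delta}$ be the classes of $\det^\delta$ on $\Or(b+1,0)$ and on $\Or(0,b+1)$. Formula \eqref{bott} with $p=b+1$ gives
\begin{equation}\label{compact}
\xi_a^+e_b^{+,\delta}=0\quad(|a|\le n),\qquad
\xi^+_{n+1}e_b^{+,\delta}=e_{b+2}^{+,\delta},\qquad
\xi^+_{-n-1}e_b^{+,\delta}=(-1)^{b+1}e_{b+2}^{+,1-\delta}.
\end{equation}
So $e_b^{+,\delta}\in\Pi_\uparrow\M_\Or$, and likewise $e_b^{-,\delta}\in\Pi_\downarrow\M_\Or$. For $\gamma$ of length $b$ put
\[e_\gamma^{+,\delta}=E_{\gamma\uparrow}e_b^{+,\delta},\qquad e_\gamma^{-,\delta}=E_{\gamma\downarrow}e_b^{-,\delta}.\]
The vector $e_\gamma^{\sigma,\delta}$ has degree $c=\gamma(b)+\sigma$, where $\sigma=\pm1$. Twisting by $(\det X)^{\delta^+}(\det Y)^{\delta^-}$ sends $e_\gamma^{\sigma,0}$ to $e_\gamma^{\sigma,\delta^\sigma}$.

\begin{lem}\label{junction}
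Let $\gamma$ have length $b$.
\begin{enumerate}
\item $\theta_b\Pi_\gamma\one$ is a combination of $e_\gamma^{+,0}$ and $e_\gamma^{-,0}$ with non-zero coefficients.
\item $\theta_be_\gamma^{\sigma,0}$ is a non-zero multiple of $\Pi_\gamma\one$, and $\theta_be_\gamma^{\sigma,1}=0$.
\end{enumerate}
In particular $e_\gamma^{\sigma,0}$ and $e_\gamma^{\sigma,1}$ are linearly independent.
\end{lem}
\begin{proof}
(1) The class $\theta_b\one$ is the sum of the trivial representations of the $\Or(p,q)$ with $p+q=b+1$. The operator $c-\mathsf h_{\omega_b}$ commutes with $C_b$. So, for each of its eigenvalues $j$, the $j$-component of $\theta_b$ is a $C_b$-map on the simple module $C_b\one$. Only odd $j$ occur. On $\Pi_\uparrow\one$ this component has degree $c=b+j$. It is therefore zero for $j>1$, and is $e_b^{+,0}$ for $j=1$. Using $\Pi_\downarrow\one$, we treat $j\le-1$ in the same way.

(2) We may take $\sigma=+$ and $\gamma={\uparrow}$. For $k$ of size $b$, invariant theory shows that $\int_{\Or(b+1)}\Omega[kX](\det X)^\delta dX$ is $\Omega[S^2k]$ for $\delta=0$ and zero for $\delta=1$. So $\theta_be_b^{+,1}=0$, and
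\[\theta_be_b^{+,0}={\det}^{(b+1)/2}\,\Omega[S^2k]=\Ln(\omega_b,b)\one.\]
Now apply Lemmas \ref{fold} and \ref{sp}.
\end{proof}

\begin{lem}\label{orth}
Let $\gamma'$ extend a path $\gamma$ of length $b$ by two steps, and put $c=\gamma(b)+\sigma$. Up to a non-zero factor independent of $\delta$, the vector $\Pi_{\gamma'}e_\gamma^{\sigma,\delta}$ is as follows, where $\kappa>0$:
\[\begin{array}{c|cccc}
(\gamma'(b+1),\gamma'(b+2))&(c-2\sigma,\,c-3\sigma)&(c-2\sigma,\,c-\sigma)&(c,\,c-\sigma)&(c,\,c+\sigma)\\\hline
\Pi_{\gamma'}e_\gamma^{\sigma,\delta}&0&e_{\gamma'}^{\sigma,\delta}&\kappa e_{\gamma'}^{\sigma,\delta}+e_{\gamma'}^{\sigma,1-\delta}&e_{\gamma'}^{-\sigma,0}+e_{\gamma'}^{-\sigma,1}
\end{array}\]
\end{lem}
\begin{proof}
We may assume $\sigma=+$ and $\gamma={\uparrow}$. Put $e=e_b^{+,\delta}$.

By \eqref{compact}, $\xi^+(u_{b+1})e$ is a non-zero multiple of $e_{b+2}^{+,\delta}$, all of whose steps go up. This gives the first two columns.

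The vector $u_{b+2}$ is proportional to a polynomial $x^{-n-1}+\dots+\kappa'x^{n+1}$ orthogonal to $V_{\omega_{b+1}}$. By Cramer's rule and Lemma \ref{minors}, $\kappa'=(-1)^{b+1}\kappa$ with $\kappa>0$. So $\xi^+(u_{b+2})e$ is a non-zero multiple of $\kappa e_{b+2}^{+,\delta}+e_{b+2}^{+,1-\delta}$. This gives the third column.

The last column concerns the component of $e$ with $c-\mathsf h_{\omega_{b+2}}=-1$. It is non-zero if $\Ln(\omega_{b+2},-b-2)e\ne0$. By \eqref{blattner}, this $K$-character is holomorphically induced to $\Or(b+1)\times\Or(2b+4)$ from the representation $\det^\delta\otimes S(\C^{b+1}\otimes\C^{b+2})$ of $\Or(b+1)\times\U(b+2)$. All the highest weights of $\U(b+2)$ that occur are non-negative, hence dominant for $\SO(2b+4)$. So it is a true character, it contains $\det^\delta\boxtimes1$, and it is positive on $f^+$.

To identify the component, let $\Sigma\subseteq\{1,-1\}$ with $\#\Sigma\equiv\varpi+1$. There are two such sets, and exactly one contains $-1$. Let $o_\Sigma$ be evaluation at $X=\operatorname{diag}(\Sigma)$ on $\Or(\#\Sigma,0)$. By \eqref{bott} and \eqref{compact}, for every $b'\ge0$ with $b'\equiv\varpi$,
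\begin{equation}\label{sector}
e_{b'}^{+,0}+e_{b'}^{+,1}\in C_{b'}o_\Sigma\quad\text{if }-1\notin\Sigma,\qquad
e_{b'}^{+,0}-e_{b'}^{+,1}\in C_{b'}o_\Sigma\quad\text{if }-1\in\Sigma.
\end{equation}
Put $z=x^{-\#\Sigma/2}\prod_{\varepsilon\in\Sigma}(1-\varepsilon x)$, so that $\check z=\pm z$. By \eqref{xi},
\[(\xi^+(g)o_\Sigma)(f)=\CT\ gz\,f(\Sigma+x+x^{-1},\varnothing),\qquad
(\xi^-(g)o_\Sigma)(f)=\CT\ \frac gz\,f(\Sigma,x+x^{-1}).\]
Let $U$ consist of the $g\in V_{\omega_{b+2}}$ such that $gz$ changes sign under $x\mapsto x^{-1}$. Then $\xi^+(U)$ kills $o_\Sigma$. So does $\xi^-(g)$ for $g\in U$, provided that $g(1)=0$ when $1\in\Sigma$. Indeed the second integrand is then an antisymmetric Laurent polynomial: if $-1\in\Sigma$, a test family vanishes at $x=-1$.

Counting in each of the four cases, these annihilators span a space of dimension $b+2$ if $-1\in\Sigma$, and $b+1$ otherwise. So $C_{b+2}o_\Sigma$ has length at most one in the first case, and at most two in the second.

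If $-1\in\Sigma$, then $C_{b+2}o_\Sigma$ is thus generated by $e_{b+2}^{+,0}-e_{b+2}^{+,1}$, and $c-\mathsf h_{\omega_{b+2}}=1$ on it. By \eqref{sector}, $e_b^{+,0}-e_b^{+,1}$ does not contribute to our component.

If $-1\notin\Sigma$, then $C_{b+2}o_\Sigma$ contains the mirror image of $o_\Sigma$. This is clear for $\Sigma=\varnothing$. For $\Sigma=\{1\}$ it follows from
\[\bigl(\xi^-(x^{1/2}+x^{-1/2})o_\Sigma\bigr)(f)=\CT\ \frac{1+x}{1-x}\,f(1,x+x^{-1})=f(1,\operatorname{diag}(1,1))=f(\varnothing,1).\]
So $C_{b+2}o_\Sigma$ is the direct sum of the two simple modules generated by $e_{b+2}^{\pm,0}+e_{b+2}^{\pm,1}$. Our component lies in the one with the minus sign. This gives the last column.
\end{proof}

\subsection{The whole tower}
Let $\Gamma$ be the set of infinite paths $\gamma$ such that, for every odd $j\le s$:
\begin{itemize}
\item[(a)] $|\gamma(m)-c_j|=1$ for all $m\in J_j$ with $m\equiv\varpi$;
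\item[(b)] if $j<s$ and $\delta_j^+=1$, then $\gamma(m)\ge c_j$ for some $m\in J_j$; if $j<s$ and $\delta_j^-=1$, then $\gamma(m)\le c_j$ for some $m\in J_j$.
\end{itemize}

\begin{prop}\label{boundary}
Let $\gamma$ have length $l\ge\max(b_s,0)$, with $l\equiv\varpi$. Then $\Pi_\gamma\pi_s\ne0$ in $\M$ if and only if $\gamma$ satisfies {\rm(a)} and {\rm(b)} for $m\le l$.
\end{prop}
\begin{proof}
We follow $\Pi_\gamma\pi_j$ as $\gamma$ grows from length $b_j$ to length $b_{j+1}$. At length $b_{j+1}$, Lemmas \ref{EP} and \ref{commute} show that $\Pi_\gamma\Theta(\pi_j)$ is the appropriate component of $\theta_{b_{j+1}}\Pi_\gamma\pi_j$.

For $j$ even, $\Pi_\gamma\pi_j$ is a multiple of $\Pi_\gamma\one$. If it is non-zero, it stays so for every extension of $\gamma$, by Lemma \ref{sp}.

Let $j$ be odd, and let $\gamma$ have length $b_j\ge0$ with $\Pi_\gamma\pi_{j-1}\ne0$. By Lemma \ref{junction}(1), $\Pi_\gamma\pi_j$ is non-zero exactly when $\sigma=c_j-\gamma(b_j)=\pm1$. It is then a multiple of $e_\gamma^{\sigma,\delta_j^\sigma}$. By Lemma \ref{orth}, it survives an extension of $\gamma$ exactly when (a) holds. As long as $\gamma$ avoids the value $c_j$ on $J_j$, it remains a multiple of $e_\gamma^{\sigma,\delta_j^\sigma}$. Once $\gamma$ has taken that value, it is a non-zero multiple of $\alpha e_\gamma^{\sigma',0}+\beta e_\gamma^{\sigma',1}$ with $\alpha,\beta>0$.

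If $b_1=-1$, then $\pi_1=o_\varnothing$, and $\xi_0^\pm o_\varnothing=e_1^{\pm,0}+e_1^{\pm,1}$. So both components of length one already have the latter form, in accordance with $\gamma(0)=0=c_1$.

By Lemma \ref{junction}(2), the next lift kills our vector only if $\gamma$ has avoided $c_j$ and $\delta_j^\sigma=1$. This is exactly the failure of (b). Otherwise it gives a non-zero multiple of $\Pi_\gamma\one$.
\end{proof}

\section{Proof of the criterion}\label{sec:proof}
Condition B is necessary by definition, so we assume it.

\subsection{Histories}
For $t\in\Z$ let $\F_t$ be the infinite flag formed by $\varnothing$ and the segments of centre $t$ or $t+1$. Thus $\F_0=(\omega_m)$. A path on a flag assigns the value $\gamma(m)$ to its member of length $m$.

\begin{din}
A \textbf{history} is a succession of paths obtained by the following operations, for $t$ increasing through $\Z$.
\begin{itemize}
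\item For each $i$ with $t_i=t$, in decreasing order of $i$, fold the current path on $\F_t$ at $(m_i,d_i)$. This requires the value of $\nu_i$ to be $-d_i$.
\item Then \textbf{relax}: pass to any path on $\F_{t+1}$ with the same values on the segments of centre $t+1$.
\end{itemize}
The successive states are the \textbf{moments} of the history. Its \textbf{initial path} is the one on $\F_0$ before any fold.
\end{din}
Times $t<0$ and $t>t_1$ impose no condition, since one may relax without changing the path.

\begin{prop}\label{history}
$\pi(\underline d,\pi_u)\ne0$ if and only if some history has its initial path in $\Gamma$.
\end{prop}
\begin{proof}
Take $l\equiv\varpi$ large, and truncate $\F_t$ to length $l-t$ for $0\le t\le t_1$. This keeps exactly the members contained in $\omega_l$. Let $\Pi^t_\gamma$ be the corresponding projectors. Let $\Ln^{(t)}$ be the product of the factors of \eqref{product} with centre $t$. Inserting $\sum_\gamma\Pi^t_\gamma=1$ gives, in $\M$,
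\begin{equation}\label{expand}
\pi(\underline d,\pi_u)=\sum_{\gamma_0,\dots,\gamma_{t_1}}\Ln^{(t_1)}\Pi^{t_1}_{\gamma_{t_1}}\cdots\Ln^{(1)}\Pi^1_{\gamma_1}\Ln^{(0)}\Pi^0_{\gamma_0}\,\pi_u .
\end{equation}
The truncated flag $\F_{t+1}$ has the same top as $\F_t$ with its last member removed, so Lemma \ref{relax} applies to them. By that lemma, Lemma \ref{fold}(1) and Proposition \ref{boundary}, a term is non-zero exactly when it describes a truncated history whose initial path satisfies (a) and (b).

In a non-zero term, move each $\Ln^{(t)}$ to the right of $\Pi^t_{\gamma_t}$, replacing $\gamma_t$ by its folds. Then expand each projector by Lemma \ref{fold}(2), with the segments of centre $t+1$ to the left of those of centre $t$. We obtain a positive multiple of a product of operators $\Ln$ applied to $\pi_u$. The centres in this product are non-negative and decrease weakly from left to right. By \eqref{vanish}, it is the $K$-character of an actual module. This module is non-zero, since its class is.

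Only finitely many modules arise, and they do not depend on $M$. For large $M$, \eqref{positive} shows that every non-zero term of \eqref{expand} is positive on $f^+$. It also shows that the left side is positive on $f^+$ exactly when $\pi(\underline d,\pi_u)\ne0$.

So non-vanishing is equivalent to the existence of a truncated history, for each large $l$. A diagonal argument passes to infinite paths.
\end{proof}

For $r=0$ the same argument shows that $\Gamma\ne\varnothing$, because $\pi_u\ne0$.

\subsection{Walks}
We now restate histories as an extension problem. Fold $h$ acts on the value of a member $\mu$ of the current flag by $F_h^\mu$. Using these isometries, identify the copies of $\Z$ in which $\mu$ takes its values at different moments. Call the result the \textbf{line} of $\mu$.

Let $\mu\subset\mu'$ be consecutive members of the flag at some moment. That moment identifies their lines, and we call this identification an \textbf{edge}. Edges preserve parity.

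Some segments are \textbf{marked}, meaning that a point of their line is prescribed. We mark $\varnothing$ with $0$, and $\nu_i$ with the value $-d_i$ just before fold $i$. We may mark other segments too, always with a point of the parity of their length. A history is a choice of one point on each line, taking the prescribed points, such that the two points differ by exactly $1$ across each edge.

A \textbf{walk} is a sequence of edges; it transports one line to another. The \textbf{defect} of a walk between marked segments is the distance from the transported prescribed point to the prescribed point at its end. The walk is \textbf{good} if its defect is at most its length. If a history exists, all such walks are good. A \textbf{geodesic} is a walk of length $\dist(\mu,\mu')$ through non-empty segments, or a walk descending to $\varnothing$.

\begin{lem}\label{route}
Let $\mu\ne\varnothing$ belong to the flag at some moment before fold $i$, and let the folds in between be those with indices $i<h<j$. There is a geodesic from $\mu$ to $\nu_i$ whose transport, from that moment to the moment just before fold $i$, is $F_{ij}^{\mu\vee\nu_i}$.
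\end{lem}
\begin{proof}
Put $\zeta=\mu\vee\nu_i$. At each moment consider the longest member of the flag contained in $\zeta$. Climb from $\mu$ to it, follow it through time, and descend to $\nu_i$ at the last moment.

Fold $h$ acts on its value by $F_h^\zeta$. In the relaxation from $\F_t$ to $\F_{t+1}$ it either stays fixed with centre $t+1$, or moves to an adjacent segment. In the latter case one of the two has centre $t+1$, so we can follow it by one edge.

The longest segment of centre $t$ in $\zeta$ has length $|\zeta|-|t-t(\zeta)|$. So the lengths along our walk first increase and then decrease, and they never exceed $|\zeta|$. The walk therefore avoids $\varnothing$ and has at most $2|\zeta|-|\mu|-|\nu_i|=\dist(\mu,\nu_i)$ edges. No walk avoiding $\varnothing$ is shorter.
\end{proof}

\begin{lem}\label{extend}
If every two marked segments are joined by a good geodesic, then there is a history taking the prescribed points.
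\end{lem}
\begin{proof}
We first show, by induction on length, that every walk between marked segments is good. If it has a marked interior vertex, split it there and use the triangle inequality. Suppose it has none.

Two edges between $\mu\subset\mu'$ agree unless they are separated by a fold $h$ with $\nu_h=\mu'$. They then differ by reflections in the prescribed point of $\mu'$. In that case $\mu'$ is an end of our walk. So the defect depends only on the sequence of vertices. Hence it is unchanged by the following moves.
\begin{itemize}
\item Delete a backtrack.
\item Replace two consecutive sides of a square $\mu^-\subset\mu,\mu'\subset\mu^+$ by the other two. Here $\mu$ and $\mu'$ are exchanged in a relaxation. If we use the edges just before and just after it, the transport round the square is trivial.
\end{itemize}
In the coordinates $(A,B)$, a walk is a word in the four unit steps of $\Z^2$, and the moves cancel inverse letters and transpose adjacent ones. If the walk ends at $\varnothing$, its last letter may be read as either of the two steps that shorten a segment. So a finite sequence of moves turns our walk into the given good geodesic, or into the trivial walk if its ends coincide. We follow these moves until they end or a marked interior vertex appears. In both cases the walk is good.

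Now let $\mu$ be unmarked. Each walk from a marked segment to $\mu$ defines an interval in the line of $\mu$, centred at the transported point, with radius the length of the walk. Its endpoints are $\equiv|\mu|$. Any two of these intervals meet, by the first part. Mark $\mu$ with the largest left endpoint, which lies in all of them. The hypothesis of the lemma still holds.

In this way we mark all segments in turn. Across an edge the chosen points differ by at most $1$ and have opposite parities. So they form a history.
\end{proof}

\begin{prop}\label{interval}
A history exists if and only if {\rm C} holds. In that case $\gamma^-$ and $\gamma^+$ are paths, and the initial paths of histories are exactly the paths $\gamma$ with $\gamma^-\le\gamma\le\gamma^+$.
\end{prop}
\begin{proof}
Just after fold $j$, the value of $\nu_j$ is $d_j$. So C says that the geodesics of Lemma \ref{route} from $\nu_j$ to $\nu_i$ are good. When $\nu_i=\nu_j$, it says that the two prescriptions agree. Condition B says that the descent from $\nu_i$ to $\varnothing$ at the moment of fold $i$ is good. Lemma \ref{extend} gives the first assertion.

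Mark $\omega_m$ in addition with the initial value $y\equiv m$. The geodesics from $\omega_m$ to $\varnothing$ and to the $\nu_i$ are good exactly when $\gamma^-(m)\le y\le\gamma^+(m)$. So these are exactly the possible initial values of $\omega_m$. Hence $\gamma^+$ and $\gamma^-$ are the pointwise maximum and minimum of the initial paths, and are paths themselves.

Finally let $\gamma^-\le\gamma\le\gamma^+$ be a path, and mark every $\omega_m$ with $\gamma(m)$. The geodesics inside $\F_0$ at the initial moment are good. So Lemma \ref{extend} applies again.
\end{proof}

\subsection{End of the proof}
By Propositions \ref{history} and \ref{interval}, $\pi(\underline d,\pi_u)\ne0$ if and only if B and C hold and some $\gamma\in\Gamma$ lies between $\gamma^-$ and $\gamma^+$. Such a $\gamma$ clearly forces D and E.

Conversely, assume B, C, D and E. Take $\gamma_0\in\Gamma$. For all odd $j$ and all positive $m\in J_j$ with $m\not\equiv\varpi$, reset $\gamma_0(m)$ to $c_j$. Both neighbouring values are $c_j\pm1$, so the result is again a path in $\Gamma$. Put
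\[\gamma=\min\bigl(\gamma^+,\max(\gamma^-,\gamma_0)\bigr).\]
This is a path between $\gamma^-$ and $\gamma^+$. At any $m$, it obeys every lower bound obeyed by both $\gamma^+$ and $\gamma_0$, and every upper bound obeyed by both $\gamma^-$ and $\gamma_0$. So D gives (a).

For (b), let $j<s$ be odd with $\delta_j^+=1$. If $b_j=b_{j+1}$, then $\gamma^+$ and $\gamma_0$ are both at least $c_j$ at the only point of $J_j$. Otherwise choose $m\in J_j$ with $\gamma^+(m)\ge c_j$. We may assume $m\not\equiv\varpi$. Indeed, if $m\equiv\varpi$, then $\gamma^+(m)\ge c_j+1$ by parity, and we pass to a neighbour of $m$ in $J_j$. Now $\gamma_0(m)=c_j$, so $\gamma(m)\ge c_j$. The case $\delta_j^-=1$ is symmetric. Thus $\gamma\in\Gamma$, and Theorem \ref{main} is proved. \qed

\end{document}
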